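\documentclass[a4paper,10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Adm}{\mathcal{A}_T}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ee}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\wick}[1]{{:}#1{:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
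\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A Short Proof of the Spectral Gap for the Stochastic
Quantization Equation in Two Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsatsoulis and Weber proved that the dynamic $\Phi^4_2$ model on the torus
converges to equilibrium exponentially fast in total variation, uniformly in
the initial condition. We give a short, self-contained proof, valid for every
odd degree $n\geq3$ of the non-linearity. We add to the Da Prato--Debussche
remainder equation a mass which blows up at a given time. The remainder then
vanishes at that time, and Girsanov's theorem bounds all transition
probabilities from below in terms of one Gaussian measure. The Doeblin
criterion follows.

Beyond the local solution theory, the only analytic input is one a priori
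bound, which we derive from the maximum principle. Neither the strong Feller
property nor a support theorem is needed, and we do not use reversibility.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about the long time behavior of the solutions to
\begin{equation}\label{eq:SQE}
 \partial_t X=\Delta X-X-\sum_{k=0}^n a_k\,\wick{X^k}+\xi
 \quad\text{in }(0,\infty)\times\TT^2,\qquad X(0,\cdot)=x.
\end{equation}
Here $\xi$ is space-time white noise, the degree $n\geq3$ is odd, $a_n>0$, and
the colons denote Wick renormalization. The initial condition lies in the
H\"older--Besov space $\CC^{-\al_0}$, for some $\al_0\in(0,\frac1n)$. The
equation goes back to the stochastic quantization program of Parisi and Wu
\cite{PW81}. Da Prato and Debussche \cite{dPD03} solved it by writing
$X=Z+v$, where $Z$ solves the linear equation and the remainder $v$ is a
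function. Mourrat and Weber \cite{MW17} obtained global solutions for
arbitrary initial data, and R\"ockner, Zhu and Zhu \cite{RZZ17} proved
uniqueness of the invariant measure.

For $n=3$, Tsatsoulis and Weber \cite[Theorem 6.5 and Corollary 6.6]{TW16}
showed that the transition probabilities satisfy the Doeblin criterion
$\|P_t(x)-P_t(y)\|_{\TV}\leq1-\lambda$ for all $x,y$ and $t\geq3$, and hence
converge exponentially fast to equilibrium. Their proof combines an $L^p$
bound independent of $x$, the strong Feller property, and a support theorem
for the Wick powers of $Z$. The last two ingredients were established in great
generality in \cite{HM18} and \cite{HS22}, which yields the result for all odd
$n\geq 3$. A more elementary support theorem was given by Matsuda \cite{Ma20}.
Eulry and Mouzard \cite{EM25} shortened the irreducibility step, while still
deriving the strong Feller property from a Bismut--Elworthy--Li formula.

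Our purpose is to prove the same theorem by a direct argument, for every odd
$n\geq3$ and with any $T>0$ in place of the time $3$ (Theorem
\ref{thm:doeblin} and Corollary \ref{cor:main}). Write $F(X)$ for the sum in
\eqref{eq:SQE}. If we add the feedback $u=-\kappa(t)(X-Z)$ to the noise, the
remainder solves
\begin{equation}\label{eq:damped}
 \partial_t v=\Delta v-v-\kappa(t)v-F(Z+v),\qquad v(0,\cdot)=x.
\end{equation}
This is the usual remainder equation with a larger mass. For $\kappa\geq0$ the
new term has a good sign, so the estimate which gives global existence for
\eqref{eq:SQE} holds for \eqref{eq:damped} with the same proof. It depends on
neither $x$ nor $\kappa$. If $\kappa(t)\sim\frac34(T-t)^{-1}$ as $t\uparrow T$,
then $v_t=O((T-t)^{3/4})$. Thus $X_T=Z_T$, and $u$ is square integrable with a
bound that does not involve $x$. By Girsanov's theorem, $P_T(x,A)$ is then
bounded away from zero, uniformly in $x$ and in the sets $A$ with
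$\PP(Z_T\in A)\geq\frac12$. Every set or its complement is of this kind, which
gives the Doeblin criterion.

The closest earlier work is that of Bailleul \cite{Ba23}, who proves uniqueness
of the invariant measure for $\Phi^4_3$ on closed manifolds without a support
theorem. He uses a coupling by change of measure which drives one solution onto
another, with estimates uniform in the two initial conditions. This calls for
an $L^2$ estimate on the difference of two non-linear solutions, and for bounds
on the controlled solution in several norms with explicit dependence on the
strength of the control. Our simplification is to take the \emph{linear}
solution as the target. The difference to be controlled is then the remainder
itself, and a single estimate serves both the original and the controlled
equation. In particular, we never compare two non-linear solutions outside the
Picard iteration.

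The individual devices are known. A constant linear feedback gives the
asymptotic coupling in \cite{RZZ17}, and feedbacks which blow up like
$(T-t)^{-1}$ were used for Harnack inequalities by Wang \cite{Wa11}. Adapted
shifts of the noise are used to compare laws at a fixed time, in particular
with a Gaussian law, in \cite{MS05,MRS22,CHT25}. For equations which need no
renormalization, Goldys and Maslowski \cite{GM06} deduced uniform ergodicity
from lower bounds relative to the Ornstein--Uhlenbeck process. Our a priori
bound is an elementary instance of the maximum principle method of
\cite{GH19,MoW20}, applied on a time scale adapted to the size of the solution
(see also \cite{CG25}). That the bound should not depend on $x$, and the route
to the Markov property, we take from \cite{TW16}, but no result of that paper
is used. We do not recover its strong Feller estimate or its support theorem on
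path space, which the present argument bypasses.

\subsection{Outline}

Section \ref{s:prelim} defines the non-linearity. In Section \ref{s:solving} we
solve \eqref{eq:damped}, prove the a priori bound and check the Markov
property. Section \ref{s:mixing} contains the control argument and the main
result. Textbook estimates are listed in Appendix \ref{a:besov}. For
completeness, Appendix \ref{a:wick} gives the standard construction of the Wick
powers.

\subsection{Notation}

Let $\TT^2=\mathbb{R}^2/\ZZ^2$. We write $\CC^s$ for the closure of the smooth
functions in the Besov space $\mathcal{B}^s_{\infty,\infty}(\TT^2)$ and
$\|\cdot\|_s$ for its norm. The semigroup $S(t)=\e^{t(\Delta-1)}$ multiplies
the Fourier mode $m\in\ZZ^2$ by $\e^{-tI_m}$, where $I_m=1+4\pi^2|m|^2$. For
probability measures on $\CC^{-\al_0}$ we put
$\|\nu_1-\nu_2\|_{\TV}=\sup_A|\nu_1(A)-\nu_2(A)|$, the supremum being over
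Borel sets.

Given $\al_0\in(0,\frac1n)$, choose $\gamma\in(\frac{\al_0}2,\frac1n)$ and then
$\bt\in(0,\al_0)$ so small that
\begin{equation}\label{eq:exponents}
 \frac{\al_0+\bt}{2}<\gamma,\qquad \bt+n\gamma<1,\qquad 2n\bt\leq\gamma.
\end{equation}
We set
\[
 \al=\frac\bt2,\qquad \sigma=\frac1{n-1},\qquad \rho=\sigma+\frac\bt2,
\]
and note that $\gamma<\sigma<\rho<1$ and $\bt<\frac14$. A time $T>0$ is fixed
but arbitrary. Constants denoted by $C$ or hidden in $\lesssim$ depend only on
$T$, $n$, the $a_k$ and these exponents. We write $\lesssim_L$ if they also
depend on a parameter $L$.

\section{Preliminaries}\label{s:prelim}

In this section we define $F$ as a deterministic map on a set of distributions
which is stable under addition of $\CC^\bt$ functions. Restarting the equation
or shifting the noise will then require no further renormalization.

\subsection{Wick Powers}

Let $\HH_k(\cdot,c)$ be the $k$-th Hermite polynomial with variance $c$,
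defined by $\e^{rq-cr^2/2}=\sum_k\HH_k(q,c)r^k/k!$. It satisfies
\begin{equation}\label{eq:hermite}
 \HH_k(q+q',c)=\sum_{j=0}^k\binom kj (q')^j\,\HH_{k-j}(q,c).
\end{equation}
Put $\ee_N=2^{-N}$ and $c_N=\sum_m\e^{-2\ee_NI_m}/(2I_m)$. For
$\phi\in\CC^{-\al}$ and $0\leq k\leq n$ we define
\begin{equation}\label{eq:wick}
 \wick{\phi^k}=\lim_{N\to\infty}\HH_k\big(S(\ee_N)\phi,c_N\big),
 \qquad F(\phi)=\sum_{k=0}^na_k\,\wick{\phi^k},
\end{equation}
provided that the limits exist in $\CC^{-\al}$. If they exist for $\phi$ and if
$v\in\CC^\bt$, then they exist for $\phi+v$, and
\begin{equation}\label{eq:shift}
 \wick{(\phi+v)^k}=\sum_{j=0}^k\binom kj v^j\,\wick{\phi^{k-j}}.
\end{equation}
This follows from \eqref{eq:hermite}, the product estimates
\eqref{eq:products} and the convergence $S(\ee_N)v\to v$ in $\CC^\bt$, which is
uniform on compact sets of $v$.

\begin{definition}
A path $\zeta\in C([0,T];\CC^{-\al})$ is \emph{admissible} if the limits
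$\wick{\zeta_t^k}$, $k\leq n$, exist locally uniformly in $t\in(0,T]$ and
\[
 K(\zeta):=1+\max_{0\leq k\leq n}\ \sup_{0<t\leq T}
 t^{n\bt}\|\wick{\zeta_t^k}\|_{-\al}<\infty .
\]
\end{definition}

The admissible paths form a Borel set $\Adm$, on which $K$ and the Wick powers
are Borel functions. By \eqref{eq:shift},
\begin{equation}\label{eq:stable}
 \zeta\in\Adm,\quad h\in C([0,T];\CC^\bt)\quad\Longrightarrow\quad
 \zeta+h\in\Adm .
\end{equation}

\subsection{The Stochastic Heat Equation}

We write $\xi=\partial_tW$, where $W$ is a two-sided cylindrical Wiener process
on $L^2(\TT^2)$ with augmented filtration $(\mathcal F_t)$, and we let
\[
 \bar Z_t=\int_{-\infty}^tS(t-s)\dd W_s,\qquad
 Z_t=\int_0^tS(t-s)\dd W_s=\bar Z_t-S(t)\bar Z_0 .
\]
The constant $c_N$ is the pointwise variance of $S(\ee_N)\bar Z_t$.

\begin{proposition}\label{prop:wick}
Almost surely, $Z$ is admissible.
\end{proposition}

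\begin{proof}
In Appendix \ref{a:wick} we show that almost surely
$\bar Z\in C([0,T];\CC^{-\al})$ and the limits $\wick{\bar Z_t^k}$ exist
uniformly on $[0,T]$. Apply \eqref{eq:shift} with $v=-S(t)\bar Z_0$, which is
continuous in $\CC^\bt$ for $t>0$ and has norm
$\lesssim t^{-\bt}\|\bar Z_0\|_{-\al}$ by \eqref{eq:smoothing}.
\end{proof}

\section{Solving the Equation}\label{s:solving}

In this section we solve \eqref{eq:damped} with $Z$ replaced by an arbitrary
admissible path $\zeta$. Let $J$ be either $[0,T]$ or $[0,T)$, and let
$\kappa:J\to[0,\infty)$ be continuous. Set
\[
 \theta(t)=\exp\Big(-\int_0^t\kappa(s)\dd s\Big),\qquad
 U(t,s)=\frac{\theta(t)}{\theta(s)}S(t-s)\quad(s\leq t).
\]
Since $\theta(t)\leq\theta(s)$, the operator $U(t,s)$ obeys the smoothing
estimates of $S(t-s)$. \emph{No constant in this section depends on $\kappa$.}

\subsection{Mild Solutions}

By \eqref{eq:shift} we have $F(\zeta_t+v)=a_nv^n+G_t(v)$, where $G_t$ is a
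polynomial of degree at most $n-1$ whose coefficients are linear combinations
of the $\wick{\zeta_t^k}$. Hence, if $r\geq1$ and
$\|v\|_\bt,\|v'\|_\bt\leq r$, then \eqref{eq:products} gives
\begin{equation}\label{eq:G}
\begin{aligned}
 \|G_t(v)\|_{-\al}&\lesssim K(\zeta)\,t^{-n\bt}r^{n-1},\\
 \|G_t(v)-G_t(v')\|_{-\al}&\lesssim K(\zeta)\,t^{-n\bt}r^{n-2}\|v-v'\|_\bt .
\end{aligned}
\end{equation}

\begin{definition}
Let $x\in\CC^{-\al_0}$ and $\zeta\in\Adm$. A \emph{solution} on a subinterval
$J'\ni0$ of $J$ is a function $v\in C(J'\setminus\{0\};\CC^\bt)$ such that
$t^\gamma\|v_t\|_\bt$ stays bounded as $t\downarrow0$ and
\begin{equation}\label{eq:mild}
 v_t=U(t,0)x-\int_0^tU(t,s)F(\zeta_s+v_s)\dd s .
\end{equation}
\end{definition}

The local theory is the usual one from \cite{dPD03}.

\begin{lemma}\label{lem:local}
Equation \eqref{eq:mild} has a unique maximal solution. If it is not defined on
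all of $J$, then $\|v_t\|_\bt$ is unbounded near the right end of its interval
of existence.
\end{lemma}

\begin{proof}
Let $\|v\|_*=\sup_{0<t\leq\tau}t^\gamma\|v_t\|_\bt$ and write $\mathscr Mv$ for
the right hand side of \eqref{eq:mild}. Suppose that $M\geq1$ and
$\|v\|_*,\|v'\|_*\leq M$. By \eqref{eq:G} and $n\bt\leq\gamma$,
\begin{align*}
 \|F(\zeta_s+v_s)\|_{-\al}&\lesssim K(\zeta)M^ns^{-n\gamma},\\
 \|F(\zeta_s+v_s)-F(\zeta_s+v'_s)\|_{-\al}
 &\lesssim K(\zeta)M^{n-1}s^{-n\gamma}\|v-v'\|_* .
\end{align*}
Since $\int_0^t(t-s)^{-\bt}s^{-n\gamma}\dd s\lesssim t^{1-\bt-n\gamma}$, the
estimates \eqref{eq:heat} and \eqref{eq:smoothing} yield
\begin{align*}
 \|\mathscr Mv\|_*&\lesssim\tau^{\gamma-\frac{\al_0+\bt}2}\|x\|_{-\al_0}
 +K(\zeta)M^n\tau^{1-\bt-(n-1)\gamma},\\
 \|\mathscr Mv-\mathscr Mv'\|_*&\lesssim
 K(\zeta)M^{n-1}\tau^{1-\bt-(n-1)\gamma}\|v-v'\|_* .
\end{align*}
The powers of $\tau$ are positive by \eqref{eq:exponents}. So $\mathscr M$ is a
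contraction of the ball of radius $M$ once $\tau$ is small in terms of $M$ and
of upper bounds for $K(\zeta)$ and $\|x\|_{-\al_0}$. As $M$ is arbitrary, this
gives local existence and uniqueness. The same argument applies from any time
$t_0>0$ with datum $v_{t_0}\in\CC^\bt$. The continuation is continuous in
$\CC^\bt$ at $t_0$, because $1-\bt-n\gamma>0$. If $\|v_t\|_\bt$ stays bounded,
the lengths of the successive steps are bounded below, and the lemma follows.
\end{proof}

\subsection{A priori Estimates}

We first treat the lower order terms as a given force on a short time interval.

\begin{lemma}\label{lem:max}
There is a constant $C_*$ with the following property. Let
$[t-2\tau,t]\subset J$ with $\tau>0$, and let $v\in C([t-2\tau,t];\CC^\bt)$ be
a mild solution of
\[
 \partial_sv=(\Delta-1-\kappa)v-a_nv^n-g,
\]
where $g\in C([t-2\tau,t];\CC^{-\al})$ satisfies
$\sup_s\|g_s\|_{-\al}\leq\tau^{\bt-1-\sigma}$. Then
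$\|v_t\|_\bt\leq C_*\tau^{-\rho}$.
\end{lemma}

\begin{proof}
Let $t_0=t-2\tau$ and $\varphi_s=-\int_{t_0}^sU(s,r)g_r\dd r$. By
\eqref{eq:smoothing},
\begin{equation}\label{eq:phi}
 b:=\sup_s\|\varphi_s\|_{L^\infty}\lesssim\sup_s\|\varphi_s\|_\bt
 \lesssim\tau^{1-\bt}\tau^{\bt-1-\sigma}=\tau^{-\sigma}.
\end{equation}
The function $w=v-\varphi$ is continuous on $[t_0,t]\times\TT^2$ and solves
\begin{equation}\label{eq:w}
 \partial_sw=(\Delta-1-\kappa)w-a_nv^n .
\end{equation}
It does so classically for $s>t_0$, since $\e^sw_s/\theta(s)$ solves the heat
equation with a source in $C([t_0,t];\CC^\bt)$ (see Appendix \ref{a:besov}).

Let $\psi(s)=\big((n-1)a_n(s-t_0)\big)^{-\sigma}$, so that $\psi'=-a_n\psi^n$
and $\psi(t_0+)=\infty$. We claim that $w<b+\psi$ on $(t_0,t]\times\TT^2$.
Otherwise there is a first time, and a point of the torus, at which
$w=b+\psi$. There we have $\partial_sw\geq\psi'$, $\Delta w\leq0$, $w>0$ and
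$v=w+\varphi\geq\psi$. But then \eqref{eq:w} gives
$\partial_sw<-a_n\psi^n=\psi'$, a contradiction. As $n$ is odd, the same
reasoning applies to $-w$. Together with \eqref{eq:phi} this shows that
\[
 \|w_s\|_{L^\infty}+\|v_s\|_{L^\infty}\lesssim\tau^{-\sigma}
 \qquad\text{for }s\in[t-\tau,t].
\]
Duhamel's formula for \eqref{eq:w} on $[t-\tau,t]$, the second estimate in
\eqref{eq:smoothing} and the identity $n\sigma=1+\sigma$ now give
\[
 \|w_t\|_\bt\lesssim\tau^{-\frac\bt2}\tau^{-\sigma}
 +\tau^{1-\frac\bt2}\tau^{-n\sigma}=2\tau^{-\rho}.
\]
Finally, $\|\varphi_t\|_\bt\lesssim\tau^{-\sigma}\lesssim\tau^{-\rho}$ by
\eqref{eq:phi}.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $K(\zeta)\leq L$. Every solution of \eqref{eq:mild} satisfies
\begin{equation}\label{eq:apriori}
 \|v_t\|_\bt\lesssim_Lt^{-\rho}
\end{equation}
on its interval of existence, uniformly in $x$ and $\kappa$.
\end{proposition}

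\begin{proof}
Let $\ee\in(0,\frac14]$ be a number to be chosen in terms of $L$, and put
$M=2C_*\ee^{-\rho}$. Since $\rho>\gamma$, the continuous function
$t^\rho\|v_t\|_\bt$ tends to $0$ as $t\downarrow0$. Suppose that it reaches the
value $M$. Let $t$ be the first time at which it does, and let $\tau=\ee t$.
For $s\in[t-2\tau,t]$ we have $s\geq t/2\geq\tau$, and therefore
\[
 \|v_s\|_\bt\leq M(t/2)^{-\rho}=2^{1+\rho}C_*\tau^{-\rho}.
\]
By \eqref{eq:G}, with a constant $C$ independent of $\ee$,
\[
 \|G_s(v_s)\|_{-\al}\leq CL\,\tau^{-n\bt-(n-1)\rho}
 =CL\,\tau^{\delta}\,\tau^{\bt-1-\sigma},
 \qquad\delta:=\sigma-\frac{3n+1}2\bt .
\]
We have $\delta>0$, because $\frac{3n+1}2\bt\leq2n\bt<\sigma$. Choose $\ee$
such that $CL(\ee T)^\delta\leq1$. Then Lemma \ref{lem:max} applies with
$g_s=G_s(v_s)$ and gives $\|v_t\|_\bt\leq C_*\tau^{-\rho}=\frac12Mt^{-\rho}$.
This contradicts the choice of $t$. Hence $\|v_t\|_\bt<Mt^{-\rho}$ throughout.
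\end{proof}

\begin{corollary}\label{cor:global}
Equation \eqref{eq:mild} has a unique solution on $J$, and $v_t$ is a Borel
function of $x$ and $\zeta|_{[0,t]}$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:local} and \eqref{eq:apriori}. By
uniqueness, $v_t$ can be computed from the problem on $[0,t]$. If
$\|x\|_{-\al_0}$ and $K(\zeta|_{[0,t]})$ are at most $L$, then
\eqref{eq:apriori} allows us to use the same finite sequence of time steps for
all such data. On each step the solution is a limit of Picard iterates, which
are Borel functions of the data.
\end{proof}

\subsection{Markov Property}

Take $\kappa=0$ and $J=[0,T]$, and set $\Sol_t(x,\zeta)=\zeta_t+v_t$ for $t>0$.
Thus $X=\Sol(x,\zeta)$ is the only path such that
\begin{equation}\label{eq:X}
\begin{gathered}
 X_t=S(t)x+\zeta_t-\int_0^tS(t-s)F(X_s)\dd s\qquad(0<t\leq T),\\
 X-\zeta\in C((0,T];\CC^\bt),\qquad
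 \sup_{0<t\leq T}t^\gamma\|X_t-\zeta_t\|_\bt<\infty .
\end{gathered}
\end{equation}
The solution of \eqref{eq:SQE} is $X(t;x)=\Sol_t(x,Z)$, with $X(0;x)=x$. It
does not depend on the choice of $T\geq t$. We denote its law by
$P_t(x)=P_t(x,\cdot)$ and put $P_t^*\nu=\int P_t(x)\,\nu(\mathrm dx)$.

\begin{remark}
This is the process studied in \cite{TW16}. Indeed, $\wick{\bar Z^k}$ is the
multiple Wiener integral used there (see Appendix \ref{a:wick}), and
\eqref{eq:shift} turns $F(Z+v)$ into the non-linearity of the remainder
equation of that paper. If we take the same $\gamma$ and decrease $\bt$ as
needed, its solution satisfies \eqref{eq:X}.
\end{remark}

\begin{proposition}\label{prop:markov}
For $s,t\geq0$ and Borel $A\subset\CC^{-\al_0}$ we have
$\PP(X(s+t;x)\in A\,|\,\mathcal F_s)=P_t(X(s;x),A)$. In particular
$P_{s+t}^*=P_t^*P_s^*$.
\end{proposition}

\begin{proof}
We may assume that $s,t>0$, and we write $X_r=X(r;x)$. The process
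$Z'_r=Z_{s+r}-S(r)Z_s$ has the law of $Z$ and is independent of $\mathcal F_s$.
From \eqref{eq:X} and the semigroup property of $S$,
\[
 X_{s+r}=S(r)X_s+Z'_r-\int_0^rS(r-r')F(X_{s+r'})\dd r' .
\]
Moreover, $X_{s+r}-Z'_r=v_{s+r}+S(r)Z_s$ is continuous in $\CC^\bt$ for $r>0$,
with norm $O(r^{-\bt})$, and $\bt\leq\gamma$. By uniqueness,
$X_{s+t}=\Sol_t(X_s,Z')$. The claim follows because $X_s$ is
$\mathcal F_s$-measurable.
\end{proof}

\section{Exponential Mixing}\label{s:mixing}

In this section we choose $\kappa$ so that the remainder vanishes at time $T$.
We then absorb the term $-\kappa v$ into the noise and deduce the main result.

\subsection{Steering to the Linear Solution}

Take $J=[0,T)$ and
\[
 \kappa(t)=\frac{3t}{2(T^2-t^2)},\qquad\text{so that}\qquad
 \theta(t)=\Big(1-\frac{t^2}{T^2}\Big)^{3/4}.
\]
For $x\in\CC^{-\al_0}$ and $\zeta\in\Adm$, let $v$ be the solution of
\eqref{eq:mild} and define
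\begin{equation}\label{eq:control}
 u_t=-\kappa(t)v_t,\qquad h_t=\int_0^tS(t-s)u_s\dd s .
\end{equation}

\begin{proposition}\label{prop:steer}
The path $\zeta+h$ is admissible and $\Sol_T(x,\zeta+h)=\zeta_T$. For every
$L\geq1$ there is $R(L)<\infty$, independent of $x$, such that
\begin{equation}\label{eq:cost}
 \int_0^T\|u_t\|_{L^2}^2\dd t\leq R(L)\qquad\text{whenever }K(\zeta)\leq L .
\end{equation}
\end{proposition}

\begin{proof}
Let $K(\zeta)\leq L$. By \eqref{eq:apriori} and \eqref{eq:G} we have
$\|v_s\|_\bt+\|F(\zeta_s+v_s)\|_{-\al}\lesssim_L1$ on $[\frac T2,T)$. For $t$
in this interval, Duhamel's formula started at $\frac T2$ gives
\[
 \|v_t\|_\bt\lesssim_L\theta(t)
 \Big(1+\int_{T/2}^t\frac{(t-s)^{-\bt}}{\theta(s)}\dd s\Big)
 \lesssim(T-t)^{3/4},
\]
because $1/\theta(s)\lesssim(t-s)^{-3/4}$ and $\bt+\frac34<1$. So $v$ extends
continuously to $t=T$, with $v_T=0$. For $t\leq\frac T2$, \eqref{eq:apriori}
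gives $\|u_t\|_\bt\lesssim_Lt^{1-\rho}\lesssim1$. Altogether,
\[
 \|u_t\|_{L^2}\lesssim\|u_t\|_\bt\lesssim_L(T-t)^{-1/4}\qquad(0<t<T).
\]
This proves \eqref{eq:cost}. It also shows that $h\in C([0,T];\CC^\bt)$, so
that $\zeta+h$ is admissible by \eqref{eq:stable}.

Equation \eqref{eq:mild} says that each Fourier mode of $v$ solves the
corresponding mode of $\partial_tv=(\Delta-1)v-F(\zeta+v)+u$, with initial
datum $x$. Hence
\[
 \zeta_t+v_t=S(t)x+(\zeta_t+h_t)-\int_0^tS(t-s)F(\zeta_s+v_s)\dd s
\]
for $t<T$, and by continuity for $t=T$. Thus $X=\zeta+v$ satisfies
\eqref{eq:X} with the driving path $\zeta+h$, and
$\Sol_T(x,\zeta+h)=\zeta_T+v_T=\zeta_T$.
\end{proof}

\subsection{A Lower Bound on the Transition Probabilities}

Let $\mu_T$ be the law of the Gaussian variable $Z_T$ in $\CC^{-\al_0}$.

\begin{proposition}\label{prop:lower}
For every $\ee>0$ there is $R<\infty$ such that, for all $x\in\CC^{-\al_0}$ and
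all Borel sets $A\subset\CC^{-\al_0}$,
\begin{equation}\label{eq:lower}
 P_T(x,A)\geq\e^{-R}\big(\mu_T(A)-\ee\big)_+^2 .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:wick} we can choose $L$ with $\PP(K(Z)>L)\leq\ee$. Let
$R=R(L)$. Fix $x$ and let $u$ be the control \eqref{eq:control} for $\zeta=Z$.
It is continuous on $(0,T)$, and it is adapted by Corollary \ref{cor:global}.
We stop it when its cost exceeds $R$, setting
\[
 \bar u_t=u_t\,\mathbf 1\Big\{\int_0^t\|u_s\|_{L^2}^2\dd s\leq R\Big\},
 \qquad\bar h_t=\int_0^tS(t-s)\bar u_s\dd s .
\]
Then $\int_0^T\|\bar u_t\|_{L^2}^2\dd t\leq R$, and $\bar u=u$ on
$\{K(Z)\leq L\}$ by \eqref{eq:cost}. Let
\[
 D=\exp\Big(-\int_0^T\langle\bar u_t,\mathrm dW_t\rangle
 -\frac12\int_0^T\|\bar u_t\|_{L^2}^2\dd t\Big).
\]
Novikov's condition holds, so $\mathrm d\QQ=D\dd\PP$ defines a probability
measure equivalent to $\PP$. By Girsanov's theorem
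\cite[Theorem 10.14]{dPZ92}, $W_t-W_0+\int_0^t\bar u_s\dd s$ is a cylindrical
Wiener process on $[0,T]$ under $\QQ$. Its stochastic convolution is
$Z+\bar h$, and therefore
\[
 P_T(x,A)=\QQ\big(\Sol_T(x,Z+\bar h)\in A\big).
\]
On the event $B=\{K(Z)\leq L,\ Z_T\in A\}$ we have
$\Sol_T(x,Z+\bar h)=Z_T\in A$ by Proposition \ref{prop:steer}. So
$P_T(x,A)\geq\QQ(B)$.

Next, $D^{-1}$ is the product of the stochastic exponential of
$\int\langle\bar u,\mathrm dW\rangle$, which has mean one, and of
$\exp\int_0^T\|\bar u_t\|_{L^2}^2\dd t\leq\e^R$. Hence $\EE D^{-1}\leq\e^R$,
and the Cauchy--Schwarz inequality gives
\[
 \big(\mu_T(A)-\ee\big)_+^2\leq\PP(B)^2\leq\EE[D\mathbf 1_B]\,\EE[D^{-1}]
 \leq\e^R\,P_T(x,A).\qedhere
\]
\end{proof}

\subsection{Convergence Rate}

\begin{theorem}\label{thm:doeblin}
Let $n\geq3$ be odd, $a_n>0$, $\al_0\in(0,\frac1n)$ and $T>0$. There is
$\lambda\in(0,1)$ such that
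\begin{equation}\label{eq:doeblin}
 \|P_t(x)-P_t(y)\|_{\TV}\leq1-\lambda
 \qquad\text{for all }x,y\in\CC^{-\al_0}\text{ and }t\geq T .
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:lower} with $\ee=\frac14$ and put
$\lambda=\e^{-R}/16$. Let $A$ be a Borel set. If $\mu_T(A)\geq\frac12$, then
$P_T(x,A)\in[\lambda,1]$ for every $x$. Otherwise we apply \eqref{eq:lower} to
the complement of $A$ and find that $P_T(x,A)\in[0,1-\lambda]$ for every $x$.
By Proposition \ref{prop:markov}, for $t\geq T$ each $P_t(x,A)$ is an average
of values of $P_T(\cdot,A)$. It therefore lies in the same interval, whose
length is $1-\lambda$.
\end{proof}

The main result now follows from Doeblin's classical argument.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:doeblin}, the semigroup $(P_t)_{t\geq0}$ has
exactly one invariant probability measure $\nu$ on $\CC^{-\al_0}$, and
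\[
 \|P_t(x)-\nu\|_{\TV}\leq(1-\lambda)^{\lfloor t/T\rfloor}\,
 \|\delta_x-\nu\|_{\TV}
 \qquad\text{for all }x\in\CC^{-\al_0}\text{ and }t\geq0 .
\]
\end{corollary}

\begin{proof}
Given probability measures $\nu_1,\nu_2$, write
$\nu_1-\nu_2=d\,(\nu_+-\nu_-)$, where $d=\|\nu_1-\nu_2\|_{\TV}$ and $\nu_\pm$
are probability measures. Then
\[
 (P_t^*\nu_1-P_t^*\nu_2)(A)
 =d\iint\big(P_t(x,A)-P_t(y,A)\big)\,\nu_+(\mathrm dx)\,\nu_-(\mathrm dy).
\]
So every $P_t^*$ is $1$-Lipschitz in total variation, and by
\eqref{eq:doeblin} $P_T^*$ is a contraction with constant $1-\lambda$. The
probability measures form a complete metric space for this distance, so $P_T^*$
has a unique fixed point $\nu$. Since $P_t^*$ commutes with $P_T^*$, the
measure $P_t^*\nu$ is also a fixed point, and thus equals $\nu$. Hence $\nu$ is
the unique invariant probability measure. The estimate follows by applying the
contraction $\lfloor t/T\rfloor$ times to $\delta_x$ and $\nu$.
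\end{proof}

\begin{remark}
The case $n=3$, $T=3$ is \cite[Theorem 6.5 and Corollary 6.6]{TW16}.
Irreducibility, which is an input there, is a by-product here. The measure
$\mu_T$ has full support, so \eqref{eq:lower} gives $\inf_xP_T(x,A)>0$ for
every non-empty open set $A\subset\CC^{-\al_0}$.
\end{remark}

\appendix

\section{Standard Estimates}\label{a:besov}

The following facts on Besov spaces can be found in \cite[Chapter 2]{BCD11} and
\cite[Section 3]{MW17}. We have continuous embeddings
$\CC^{s'}\subset\CC^s$ for $s\leq s'$, as well as
$\CC^\bt\subset L^\infty\subset\mathcal B^0_{\infty,\infty}$ and
$\mathcal B^{s}_{p,p}\subset\mathcal B^{s-2/p}_{\infty,\infty}$. The norm of
$\CC^\bt$ is equivalent to the $\bt$-H\"older norm. The semigroup $S$ is
strongly continuous on each $\CC^s$, and
\begin{equation}\label{eq:heat}
 \|S(t)f\|_{s'}\lesssim t^{-\frac{s'-s}2}\|f\|_s
 \qquad(s\leq s',\ 0<t\leq T).
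\end{equation}
In particular, since $\al<\bt$,
\begin{equation}\label{eq:smoothing}
 \|S(t)f\|_\bt\lesssim t^{-\bt}\|f\|_{-\al},\qquad
 \|S(t)f\|_\bt\lesssim t^{-\frac\bt2}\|f\|_{L^\infty}.
\end{equation}
Again since $0<\al<\bt$, multiplication extends continuously from smooth
functions, with
\begin{equation}\label{eq:products}
 \|fg\|_\bt\lesssim\|f\|_\bt\|g\|_\bt,\qquad
 \|fg\|_{-\al}\lesssim\|f\|_\bt\|g\|_{-\al}.
\end{equation}

We also use the classical regularity of heat potentials
\cite[Chapter 1]{Fr64}. If $w_0$ is continuous and $f\in C([0,T];\CC^\bt)$,
then $w_t=\e^{t\Delta}w_0+\int_0^t\e^{(t-s)\Delta}f_s\dd s$ is continuous on
$[0,T]\times\TT^2$. For $t>0$ it is $C^1$ in time and $C^2$ in space, and it
satisfies $\partial_tw=\Delta w+f$ pointwise.

\section{Convergence of the Wick Powers}\label{a:wick}

Fix $1\leq k\leq n$ and let $Y^N_t=\HH_k(S(\ee_N)\bar Z_t,c_N)$. We show that
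$Y^N$ converges almost surely in $C([0,T];\CC^{-\al})$. The case $k=1$ also
gives the continuity of $\bar Z$ in $\CC^{-\al}$. The computation is standard
(compare \cite{dPD03,MW17}).

By the orthogonality relation for Hermite polynomials
\cite[Lemma 1.1.1]{Nu06},
\[
 \EE\,Y^N_t(z)Y^{N'}_s(z')=k!\Big(\sum_{m\in\ZZ^2}
 \frac{\e^{-I_m(|t-s|+\ee_N+\ee_{N'})}}{2I_m}\,
 \e^{2\pi\mathrm i\,m\cdot(z-z')}\Big)^k .
\]
Let $V=Y^{N+1}-Y^N$. Let $\Pi_j$, $j\geq-1$, be the Littlewood--Paley blocks,
whose symbols $\chi_j$ are bounded by $1$ and supported in
$\{|m|\lesssim2^j\}$. With $\Lambda=\sum_iI_{m_i}$ we obtain
\[
 \EE\,\Pi_jV_t(z)\,\Pi_jV_s(z)=k!\sum_{m_1,\dots,m_k}
 \chi_j\Big(\sum_im_i\Big)^2\,\e^{-\Lambda|t-s|}
 \big(\e^{-\ee_{N+1}\Lambda}-\e^{-\ee_N\Lambda}\big)^2
 \prod_{i=1}^k\frac1{2I_{m_i}} .
\]
Choose $\eta>0$ with $3k\eta<\al/2$ and put $f(m)=I_m^{-1+2\eta}$. Using
$1-\e^{-r}\leq r^\eta$ for $r\geq0$ and $\Lambda\leq k\prod_iI_{m_i}$, we get
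\[
 \EE|\Pi_jV_t(z)|^2+\frac{\EE|\Pi_j(V_t-V_s)(z)|^2}{|t-s|^\eta}
 \lesssim\ee_N^\eta\sum_{|m|\lesssim2^j}f^{*k}(m)
 \lesssim\ee_N^\eta\,2^{6k\eta j},
\]
where $f^{*k}$ is the $k$-fold convolution on $\ZZ^2$. For the last step, note
that $f\in\ell^{1/(1-3\eta)}$. So $f^{*k}\in\ell^{1/(1-3k\eta)}$ by Young's
inequality, and H\"older's inequality gives the bound.

These random variables lie in the $k$-th Wiener chaos, where all moments are
comparable by Nelson's estimate \cite[Section 1.4]{Nu06}. Take
$p>\max\{4/\al,2/\eta\}$. Summing over $j$ and using
$\mathcal B^{-\al/2}_{p,p}\subset\CC^{-\al}$, we find
\[
 \EE\|V_t\|_{-\al}^p+\frac{\EE\|V_t-V_s\|_{-\al}^p}{|t-s|^{p\eta/2}}
 \lesssim\ee_N^{p\eta/2}.
\]
Kolmogorov's criterion gives
$\EE\sup_{t\leq T}\|V_t\|_{-\al}\lesssim\ee_N^{\eta/2}$. This is summable in
$N$, which proves the claim.

Finally, $Y^N_t$ tested against a smooth function is a $k$-fold Wiener integral
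of a product of mollified heat kernels \cite[Proposition 1.1.4]{Nu06}. The
integrands converge in $L^2$, so the limit $\wick{\bar Z_t^k}$ is the same
integral without mollification.

\end{document}
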